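\documentclass[aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\begin{document}

\title{Symmetry is the only restriction on the final state of merging ring-shaped superflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two stacked ring-shaped Bose--Einstein condensates with vorticities $m_1\neq m_2$ merge when the sheet beam between them is removed. Simulations with a linear ramp of the beam have produced two or three final vorticities, selected by the population imbalance and by symmetry breaking. We determine all states that the beam can produce, in the three-dimensional dissipative Gross--Pitaevskii model with a fixed number of atoms and any nonzero damping. For rings satisfying an explicit generic condition, we prove that varying the height and position of the \emph{horizontal} beam brings the condensate arbitrarily close to every state that shares the discrete rotational symmetry of the input. A stable persistent current with vorticity $m$ is therefore a possible final state if and only if $m\equiv m_1$ modulo $|m_1-m_2|$, whatever the imbalance. One pulse of a tilted beam, with arbitrarily small angle and area, removes this restriction.
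\end{abstract}

\maketitle

\section{Introduction}

Coupled persistent currents in toroidal Bose--Einstein condensates (BECs) offer a simple setting in which to study how quantized superflows exchange angular momentum. Two parallel rings with vorticities $m_1$ and $m_2$ hold $q=|m_1-m_2|$ Josephson vortices in the barrier between them. When the barrier is removed, the rings merge and relax to a single current. The basic question is which currents can result.

Oliinyk, Malomed and Yakimenko \cite{OMY} and Oliinyk, Yatsuta, Malomed and Yakimenko \cite{OYMY} studied this question numerically, for a barrier whose height falls linearly in time. For $(m_1,m_2)=(+1,-1)$ and a horizontal barrier, Ref.~\cite{OYMY} found only $m=\pm1$. The less populated ring fixed the sign below a critical imbalance $P_{\rm cr}\approx0.1755$, and the more populated ring fixed it above. Tilting the barrier gave three outcomes below $P_{\rm cr}$ and two above it. The absence of $m=0$ for the horizontal barrier was explained by discrete rotational symmetry. Selection rules of this type are known from vortex transmutation \cite{Ferrando,PerezGarcia}. They exclude states, but do not say whether the remaining ones can occur. Related simulations concern the merger of concentric condensates \cite{Kanai} and the preparation of stacked rings \cite{Bazhan}.

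The question also belongs to the theory of control by multiplicative potentials. Duca and Nersesyan \cite{DN} developed a method based on strong short pulses for the conservative nonlinear Schr\"odinger equation, and Nersesyan \cite{Ner} recently obtained global controllability results for it on periodic domains. In the dissipative case, the closest result known to us is that of Zeng and Zhang \cite{ZZ} for the complex Ginzburg--Landau equation on a torus. They approximately reach zero and the states $e^{(1-i\nu)\vartheta}\psi_0$, where $\psi_0$ is the input, $\nu$ is a coefficient of the equation, and $\vartheta$ is any smooth real function. These targets have the same vortices as the input. Their controls vary in all spatial directions, whereas a horizontal sheet depends on one coordinate and exerts no torque about the axis of the rings.

The aim of this work is to find the complete set of outcomes of the merger. We prove three statements. (i) The horizontal beam alone can approximately prepare every state with the discrete rotational symmetry of the input. These include currents with $|m|$ larger than both $|m_1|$ and $|m_2|$. (ii) The population imbalance has no effect on this set, so a critical imbalance is a property of a particular ramp. (iii) After a single symmetry-breaking pulse, the only restriction is the symmetry that the pulse leaves intact. For a tilted beam no restriction remains. These are existence results, and we do not bound the beam power or the time that they require.

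Section~\ref{sec2} introduces the model. Section~\ref{sec3} states the results and proves them, first for the horizontal beam and then for broken symmetry. Section~\ref{sec4} concludes.

\section{The model}
\label{sec2}

We use the dissipative Gross--Pitaevskii equation (GPE) \cite{Choi} with the trap and the scaled units of Ref.~\cite{OYMY}:
\begin{equation}
(i-\gamma)\partial_t\psi=\left(H+V+g|\psi|^2-\mu\right)\psi,\qquad H=H_\perp+H_z,
\label{GPE}
\end{equation}
\begin{equation}
H_\perp=-\tfrac12(\partial_x^2+\partial_y^2)+\tfrac12(\rho-\rho_0)^2,\qquad
H_z=-\tfrac12\partial_z^2+\tfrac12A^2z^2 .
\end{equation}
Here $(\rho,\theta,z)$ are cylindrical coordinates. The horizontal blue-detuned sheet beam creates the potential
\begin{equation}
V=U(t)\,B\big(z-z_0(t)\big),\qquad B(z)=e^{-z^2/(2a^2)},\qquad U(t)\ge0 .
\label{beam}
\end{equation}
A \emph{protocol} is a piecewise constant choice of $U$ and $z_0$, with finitely many pieces, on an interval $[0,T]$. For $t>T$ the beam is off.

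As in Refs.~\cite{OMY,OYMY}, $\mu(t)$ is adjusted to control the number of atoms $N=\|\psi\|^2$, where $\|\cdot\|$ is the $L^2$ norm. We omit the slow atom loss included there and keep $N$ constant, so that
\[
\mu=N^{-1}\langle\psi,(H+V+g|\psi|^2)\psi\rangle .
\]
The parameters $\gamma,g,A,\rho_0,a,N$ are arbitrary positive numbers.

It is convenient to remove $\mu$. Put $c=(\gamma+i)/(1+\gamma^2)$ and $\kappa=gN$. Then $\varphi=\psi\exp(-c\int_0^t\mu\,dt')$ solves
\begin{equation}
\partial_t\varphi=-c\left(H+V+\Gamma|\varphi|^2\right)\varphi,\qquad \Gamma=\kappa/\|\varphi\|^2 .
\label{hom}
\end{equation}
Any nonzero scalar multiple of a solution of Eq.~(\ref{hom}) is again a solution. It describes the same condensate, up to a global phase.

Let $\Sigma$ be the energy space, with $\|\varphi\|_\Sigma^2=\langle\varphi,H\varphi\rangle$, and let $\Sigma'$ be its dual. The space $\Sigma$ embeds continuously in $L^6$ and compactly in $L^2$. For bounded real $V$, piecewise constant in time, every nonzero input in $\Sigma$ has a unique global solution that is continuous in $\Sigma$. The argument is standard (see Ref.~\cite{AS} for harmonic traps). The nonlinear term is locally Lipschitz from $\Sigma\setminus\{0\}$ to $L^2$, and $e^{-ctH}$ maps $L^2$ to $\Sigma$ with norm $O(t^{-1/2})$. This gives local solutions. They are global because, while $V$ is static,
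\begin{equation}
\frac{dE}{dt}=-2\gamma\|\partial_t\psi\|^2,\qquad
E=\langle\psi,(H+V)\psi\rangle+\frac g2\int|\psi|^4\,d\mathbf r .
\label{energy}
\end{equation}

For an integer $d\geq1$, let $\mathcal S_d$ consist of the square-integrable functions that contain only the harmonics $e^{im\theta}$ with $m\equiv m_1 \pmod d$. Equivalently,
\begin{equation}
\psi(\rho,\theta+2\pi/d,z)=e^{2\pi i m_1/d}\,\psi(\rho,\theta,z).
\label{sector}
\end{equation}
The basic double-ring input is
\begin{equation}
\psi_0=f_1(\rho,z)e^{im_1\theta}+f_2(\rho,z)e^{im_2\theta},
\label{input}
\end{equation}
where $f_1\ge0$ and $f_2\ge0$ are supported below and above some horizontal plane, respectively. The populations $N_j=\|f_j\|^2>0$ define the imbalance $P=(N_1-N_2)/N$. This input belongs to $\mathcal S_q$. So do the hybrid states obtained from it by imaginary-time propagation \cite{OYMY}, which preserves Eq.~(\ref{sector}).

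To include such states, we allow any $\psi_0\in\Sigma\cap\mathcal S_q$ with $\|\psi_0\|^2=N$ whose two rings can be told apart, in the following sense. Let $Y_\alpha(x,y)$ be an orthonormal eigenbasis of $H_\perp$, with definite vorticities and eigenvalues $\lambda_\alpha$. The lowest mode with vorticity $m$ is written
\[
Y_m=R_m(\rho)e^{im\theta},\qquad R_m>0\ \text{ for }\rho>0 .
\]
Its eigenvalue $\lambda_m$ increases strictly with $|m|$. Define the axial profiles $Z_\alpha(z)=\int Y_\alpha^*\psi_0\,dx\,dy$. We assume throughout:

\medskip
\noindent\textbf{Condition (R).} For $j=1,2$, the profile $Z_{m_j}$ is not in the span of the other profiles $Z_\alpha$ with $\lambda_\alpha\le\lambda_{m_j}$.
\medskip

Only finitely many profiles are involved. The condition holds in each of the following cases.
\begin{itemize}
\item The input is (\ref{input}), with any $P\in(-1,1)$. Indeed $Z_{m_j}\neq0$, while the competing profiles either vanish or are supported on the other side of the plane.
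\item The input has hidden vorticity, $(m_1,m_2)=(m,-m)$, with $|Z_m|>|Z_{-m}|$ at one height and $|Z_m|<|Z_{-m}|$ at another. Here $Y_{\pm m}$ are the two lowest modes allowed in $\mathcal S_q$, so (R) only asks that $Z_m$ and $Z_{-m}$ be linearly independent. This is the case considered in Ref.~\cite{OYMY}.
\item The relevant profiles allowed in $\mathcal S_q$ are linearly independent. This is true on an open dense set of inputs.
\end{itemize}

\section{Symmetry and final states of the merging rings}
\label{sec3}

\subsection{Attainable states}

We call a state $\Phi\in\Sigma$ with $\|\Phi\|^2=N$ \emph{attainable} if, for every $\varepsilon>0$, some protocol started from $\psi_0$ gives $\|\psi(T)-e^{i\vartheta}\Phi\|_\Sigma<\varepsilon$ for a constant phase $\vartheta$.

\begin{theorem}[horizontal beam]
\label{th1}
A state $\Phi$ is attainable with the beam (\ref{beam}) if and only if $\Phi\in\mathcal S_q$.
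\end{theorem}

To break the symmetry, take a real-analytic potential $W(\mathbf r)$ that is bounded together with its gradient. A \emph{pulse of area $s$} applies $V=sW/\delta$ during a time $\delta$ of our choice.

\begin{theorem}[broken symmetry]
\label{th2}
Fix any $s>0$. Suppose that exactly $d$ of the $q$ rotations about the $z$-axis by multiples of $2\pi/q$ leave $W$ invariant. If the protocol may include one pulse of area $s$, then $\Phi$ is attainable if and only if $\Phi\in\mathcal S_d$. In particular, for the tilted sheet
\begin{equation}
W=B(z\cos\beta-y\sin\beta),\qquad 0<\beta<\pi/2,
\label{tilt}
\end{equation}
every state is attainable.
\end{theorem}

A \emph{persistent current} is a stationary state $\Phi_m=f(\rho,z)e^{im\theta}$ with $N$ atoms and the beam off. We call it \emph{stable} if all states with $N$ atoms in some $\Sigma$-neighborhood of it relax to it, up to a global phase. Stability is a property of the bare trap. Multiply charged currents have been studied experimentally in Ref.~\cite{Moulder}, and their stability numerically in Ref.~\cite{Law}.

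\begin{corollary}
A stable persistent current $\Phi_m$ is the final state of some protocol if and only if
\begin{equation}
m\equiv m_1\pmod d .
\label{rule}
\end{equation}
Here $d=q$ for the horizontal beam, and $d$ is as in Theorem~\ref{th2} if a pulse is allowed. The protocol can be chosen so that its outcome is unchanged by sufficiently small errors in the input (in $L^2$) and in the piecewise constant potential on $[0,T]$ (in $L^\infty$), even if these errors break the symmetry.
\end{corollary}

Table~\ref{tab} compares these statements with the earlier simulations.

\begin{table}[h]
\begin{tabular}{cccc}
\hline\hline
$(m_1,m_2)$ & \ linear ramp, horizontal beam \cite{OMY,OYMY}\ \ & \ horizontal beam (Theorem~\ref{th1})\ \ & \ one tilted pulse (Theorem~\ref{th2})\\
\hline
$(+1,-1)$ & $+1$ or $-1$, set by $P$ & all odd $m$ & all $m$\\
$(+2,-2)$ & $+2$ or $-2$, set by $P$ & all $m\equiv2 \pmod 4$ & all $m$\\
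$(2,0)$ & $0$ or $2$, set by $P$ & all even $m$ & all $m$\\
$(1,0)$ & $0$ or $1$, set by $P$ & all $m$ & all $m$\\
\hline\hline
\end{tabular}
\caption{Vorticities produced by the merger. The last two columns list the attainable currents for any input obeying (R), regardless of $P$. Those that are stable occur as final states.}
\label{tab}
\end{table}

The ``only if'' statements are the known selection rule. If $V$ is invariant under rotation by $2\pi/d$, the two sides of Eq.~(\ref{sector}) solve the same equation. They agree initially, so they agree at all times.

The rest of this section proves the converse. The beam cannot act on the $(x,y)$ dependence directly, but it can rearrange the horizontal layers of the condensate at will. The nonlinearity mixes these layers and creates new vorticities. For example, $Y_{+1}^2Y_{-1}^*$ has vorticity $+3$. Rearranging the layers again isolates the new component. Generating new directions through the nonlinearity is the idea of Agrachev and Sarychev \cite{AgS}; see Ref.~\cite{BDP} for a version with additive forces based on the Stone--Weierstrass theorem.

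\subsection{Action of the horizontal sheet beam}

For nonzero $\varphi\in\Sigma$ and nonzero $\varphi'\in L^2$, we write $\varphi\to\varphi'$, and say that $\varphi'$ is \emph{reachable} from $\varphi$, if $\varphi'$ is an $L^2$ limit of scalar multiples of end states of protocols started from $\varphi$. Nonzero limits of reachable states are reachable. Below, $C$ denotes constants that may change from line to line.

\begin{lemma}
\label{stab}
Let $\varphi$ solve Eq.~(\ref{hom}) on $[0,T]$. Let $u$ be bounded in $\Sigma$, with $\|u(t)\|\ge\nu>0$, and let it solve the same equation up to a residual $r\in L^2(0,T;\Sigma')$. If
\[
\Delta=\|\varphi(0)-u(0)\|^2+\int_0^T\|r\|_{\Sigma'}^2\,dt
\]
is small enough, then
\begin{equation}
\sup_t\|\varphi-u\|^2+\int_0^T\|\varphi-u\|_\Sigma^2\,dt\le C\Delta .
\label{est}
\end{equation}
The constant and the smallness threshold depend only on the model, on $\nu$, and on upper bounds for $T$, $\sup_t\|u\|_\Sigma$ and $\int_0^T\|V\|_\infty dt$.
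\end{lemma}

\begin{proof}
Put $w=\varphi-u$. While $\|w\|\le\nu/2$, the coefficient $\Gamma$ of $\varphi$ is bounded and differs from that of $u$ by at most $C\|w\|$. Expansion of the cubic term and Young's inequality give, pointwise,
\[
{\rm Re}\left[c\,w^*\left(|\varphi|^2\varphi-|u|^2u\right)\right]
\ge{\rm Re}\,c\,|w|^4-C|u||w|^3-C|u|^2|w|^2\ge-C|u|^2|w|^2 .
\]
Moreover,
\[
\int|u|^2|w|^2\le\|u\|_{L^6}^2\|w\|_{L^3}^2\le C\|w\|\|w\|_\Sigma .
\]
Subtracting the two equations and pairing with $w$ yields
\[
\frac{d}{dt}\|w\|^2+{\rm Re}\,c\,\|w\|_\Sigma^2\le C\left(1+\|V\|_\infty\right)\|w\|^2+C\|r\|_{\Sigma'}^2 .
\]
Gronwall's inequality gives Eq.~(\ref{est}). For small $\Delta$ it also keeps $\|w\|$ below $\nu/2$.
\end{proof}

With $r=0$, the lemma shows that reachability is transitive: if $\varphi\to\varphi'\in\Sigma$ and $\varphi'\to\varphi''$, then $\varphi\to\varphi''$.

The next lemma formalizes painted potentials \cite{Henderson} and imprinting by short pulses (compare Refs.~\cite{DN,ZZ}). Put $p=c/{\rm Re}\,c=1+i/\gamma$, so that $|\zeta^p|=\zeta$ for $\zeta\geq0$.

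\begin{lemma}
\label{paint}
Let $\varphi\in\Sigma$ be nonzero.

(a) For any bounded continuous real $V(z)$, the state into which $\varphi$ evolves in this potential, in any given time, is reachable from $\varphi$.

(b) For any bounded Lipschitz $\zeta(z)\ge0$, the state $\zeta^p\varphi$ is reachable from $\varphi$ if it is nonzero.
\end{lemma}

\begin{proof}
Call a static potential \emph{available} if it has property (a). Let $\bar V$ be a finite combination of translates of $B$ with positive coefficients. It is the time average of a protocol $V$ that cycles through these positions with a period $\delta$. The function $\Theta=\int_0^t(V-\bar V)dt'$ and its $z$-derivative are $O(\delta)$. If $u$ solves Eq.~(\ref{hom}) with $\bar V$, then $e^{-c\Theta}u$ solves it with $V$ up to a residual that is $O(\delta)$ in $\Sigma'$. By Lemma~\ref{stab}, $\bar V$ is available.

Adding a constant to a potential only multiplies the solution by a scalar. A bounded pointwise limit $V$ of available potentials $V_n$ is available, because the residual $c(V_n-V)u$ tends to zero by dominated convergence.

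By Poisson's formula,
\[
\sum_{j\neq0}B(z-j\sigma)-\frac{\sqrt{2\pi}\,a}{\sigma}\longrightarrow-B(z)\qquad(\sigma\to0)
\]
uniformly in $z$. Hence negative coefficients are allowed as well. The Fourier transform of $B$ has no zeros, so its translates span a dense subspace of the continuous functions vanishing at infinity. One more bounded pointwise limit gives (a).

For (b), first let $\inf\zeta>0$, and write $\zeta^p=e^{-c\phi}$ with $\phi=-(\ln\zeta)/{\rm Re}\,c$. Apply the potential $\phi/\delta$ for a time $\delta$, and compare the solution with $u=e^{-c\phi t/\delta}\varphi$. The residual is bounded in $\Sigma'$ uniformly in $\delta$, so $\Delta=O(\delta)$. Also $\int\|V\|_\infty dt=\|\phi\|_\infty$. Lemma~\ref{stab} gives the claim as $\delta\to0$. For general $\zeta$, use $\zeta+\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

For a weight $\eta\in L^2(\mathbb R)$, define the \emph{slice}
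\[
\varphi[\eta](x,y)=\int\eta(z)\varphi(x,y,z)\,dz .
\]
Let $K_t=e^{-ctH_\perp}$. The key fact is that finitely many slices can be extracted, evolved linearly, and given arbitrary new axial profiles.

\begin{lemma}
\label{slices}
Let $\varphi\in\Sigma$, $t\ge0$, and $\eta_j,X_j\in L^2(\mathbb R)$ for $j=1,\dots,n$. Then
\begin{equation}
\varphi\to\sum_{j=1}^n\big(K_t\varphi[\eta_j]\big)(x,y)\,X_j(z),
\label{rearr}
\end{equation}
provided that the right-hand side is nonzero.
\end{lemma}

\begin{proof}
\emph{Step 1: a reservoir behind a wall.} Choose $z_-<z_+$ such that $\varphi$ is not identically zero below $z_-$. Let $\mathcal U_0$ be the set of $u\in\Sigma$, vanishing for $z<z_+$, such that $\varphi\to b+u$ for some nonzero $b\in\Sigma$ vanishing for $z>z_-$. Let $\mathcal U$ be the closure of $\mathcal U_0$ in $L^2$. Lemma~\ref{paint}(b) has three consequences.
\begin{itemize}
\item The restriction of $\varphi$ to $z>z_+$ lies in $\mathcal U$.
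\item The set $\mathcal U$ is invariant under the multipliers $\zeta^p$.
\item Every nonzero element of $\mathcal U$ is reachable from $\varphi$, since $b$ can be cut off.
\end{itemize}
To show that a bounded operator preserves $\mathcal U$, it suffices to show that it maps $\mathcal U_0$ into $\mathcal U$. Strong limits of such operators also preserve $\mathcal U$.

\emph{Step 2: linear evolution.} Let $S_t^V=e^{-ct(H_z+V)}$ on $z>z_+$, with a Dirichlet condition at $z_+$ and $V(z)$ bounded and continuous. We claim that $K_tS_t^V$ preserves $\mathcal U$. The idea is to move almost all atoms into $b$, so that $u$ becomes dilute.

Take $u\in\mathcal U_0$. By Lemma~\ref{paint}(b), $M^pb+u$ is reachable for every $M\ge1$. Evolve this state for a time $t$ in the potential $V+kD(z)$, where $k>0$ and $D\ge0$ is continuous and positive exactly on $(z_-,z_+)$. After normalization to $N$ atoms, its initial energy is bounded independently of $k$ and $M$. By Eq.~(\ref{energy}), so are
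\[
\|\psi\|_\Sigma,\qquad k\int D|\psi|^2,\qquad \int_0^t\|\partial_t\psi\|^2dt',\qquad |\mu| .
\]
The bound on $\mu$ implies that the solution $\varphi_k$ of Eq.~(\ref{hom}) obeys $M/C\le\|\varphi_k\|\le CM$ on $[0,t]$.

Fix $M$ and let $k\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of $\varphi_k$ converges in $C([0,t];L^2)$. The limit is bounded in $\Sigma$ and vanishes for $z_-<z<z_+$. It therefore splits into a lower part $b'$ and an upper part $v$. The convergence also holds in $L^4$, by interpolation with $L^6$. Testing against functions supported in $z>z_+$ shows that $v$ solves the Dirichlet problem
\[
\partial_tv=-c\left(H+V+\Gamma(t)|v|^2\right)v,\qquad v(0)=u,\qquad 0<\Gamma\le CM^{-2}.
\]
Let $\tilde u(t)=K_tS_t^Vu$, which is bounded in $\Sigma$. Young's inequality gives
\[
-{\rm Re}\left[c\,(v-\tilde u)^*|v|^2v\right]\le C|\tilde u|^4 .
\]
Hence
\[
\frac d{dt}\|v-\tilde u\|^2\le C\|v-\tilde u\|^2+CM^{-2},
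\]
and $v(t)=\tilde u(t)+O(1/M)$ in $L^2$. For large $M$ the lower bound on the total norm forces $b'(t)\neq0$, so $v(t)\in\mathcal U_0$. Letting $M\to\infty$ proves the claim.

\emph{Step 3: complex multipliers.} As $\zeta$ ranges over $(0,\infty)$, the number $\zeta^p$ traces a logarithmic spiral. No half-plane contains this spiral, so its convex hull is $\mathbb C$. Write each value of a complex step function $G(z)$ as a convex combination of points of the spiral, and let $\zeta_k(z)$ oscillate rapidly among them with the corresponding weights. This gives bounded Lipschitz functions with $\zeta_k^pu\rightharpoonup Gu$ weakly in $L^2$.

For $t>0$ the operator $K_tS_t^0$ is compact. Thus $K_tS_t^0\zeta_k^pu$ converges strongly, and $K_tS_t^0G$ preserves $\mathcal U$. Letting $t\to0$ shows that $G$ does too. By bounded almost-everywhere approximation, so does every bounded measurable $G(z)$.

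\emph{Step 4: kernels of finite rank.} In Step 2 take $V=-\min(A^2z^2/2,k)$ and let $k\to\infty$. The nonnegative operators $H_z+V$ converge to the Dirichlet operator $-\partial_z^2/2$ on a common core. Their propagators therefore converge strongly. With $z$ now measured from $z_+$, the limiting propagator for a time $\tau$ has the kernel
\begin{equation}
\frac{2}{\sqrt{2\pi c\tau}}\;e^{-(z^2+z'^2)/(2c\tau)}\sinh(\xi zz'),\qquad \xi=\frac1{c\tau}.
\end{equation}
On any window $(0,\Lambda)$, the multipliers of Step 3 cancel the Gaussian factors. Compose two such operators, with a multiplier $G$ between them. The resulting kernel is
\begin{equation}
\int_0^\Lambda G(x)\sinh(\xi zx)\sinh(\xi z'x)\,dx=h(z+z')-h(z-z'),
\label{kernel}
\end{equation}
where $h(z)=\frac12\int_0^\Lambda G(x)\cosh(\xi zx)\,dx$.

These functions $h$ are dense in $C[0,2\Lambda]$. Indeed, if a measure $\varrho$ annihilates them, the entire function $x\mapsto\int\cosh(\xi zx)\,d\varrho(z)$ vanishes on an interval, and hence everywhere. All even moments of $\varrho$ then vanish, so $\varrho=0$. Consequently, for \emph{every} even continuous $h$, the kernel $h(z+z')-h(z-z')$ on $(0,\Lambda)^2$, multiplied by $K_{2\tau}$, preserves $\mathcal U$.

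Now let $X_j$ and $\eta_j$ be continuous and compactly supported in $(0,\ell)$. Put $x_j=3j\ell$, and take $\Lambda>x_n+\ell$. Define even functions $h_1,h_2$ by
\[
h_1(x_j+z)=X_j(z),\qquad h_2(x_j+z)=\eta_j(z)\qquad(0<z<\ell),
\]
and set them to zero at all other positive arguments. For $0<z,z'<\ell$,
\[
h_1(z+x_j)-h_1(z-x_j)=X_j(z),\qquad h_2(x_j+z')-h_2(x_j-z')=\eta_j(z').
\]
Compose the two corresponding operators with a multiplier between them that tends to $\sum_j\delta(x-x_j)$, and cut off to $(0,\ell)$ on both sides. The kernel converges uniformly to $\sum_jX_j(z)\eta_j(z')$, and the accompanying planar factor is $K_{4\tau}$. Take $\tau=t/4$; the case $t=0$ follows as a limit. By density, Eq.~(\ref{rearr}) holds whenever all $X_j$ and $\eta_j$ are supported above $z_+$.

\emph{Step 5: removal of the restriction on supports.} Return to the original coordinate $z$, and let $w_j=K_t\varphi[\eta_j1_{z>z_+}]$, not all zero. By Step 4 we reach $\sum_jw_j\tilde X_j$, where $\tilde X_j=(z-z_+)^je^{-z^2}1_{z>z_+}$. This state lies in $\Sigma$ and has atoms above every height.

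We may therefore repeat Steps 1--4 upside down, with $t=0$ and with the wall as high as we wish. Using weights dual to the $\tilde X_j$, we reach $\sum_jw_jX_j$ for any $X_j$ of bounded support. Finally, $z_\pm$ can be chosen so that the part of $\varphi$ below $z_+$ is nonzero but arbitrarily small. Taking limits proves Eq.~(\ref{rearr}).
\end{proof}

Step 4 is a dissipative analogue of the synthesis of optical transformations from masks and free propagation \cite{Morizur}.

\subsection{Generation of new vorticities}

Call a finite list $(w_1,\dots,w_n)$ of square-integrable functions of $(x,y)$ \emph{accessible} if every nonzero state $\sum_jw_jX_j(z)$, with $X_j\in L^2(\mathbb R)$, is reachable from $\psi_0$. Lists of linear combinations of its members are then accessible. So are $L^2$ limits of accessible lists. By Lemma~\ref{slices} and transitivity,
\begin{equation}
\psi_0\to\varphi\in\Sigma\quad\Longrightarrow\quad
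\big(K_t\varphi[\eta_1],\dots,K_t\varphi[\eta_n]\big)\ \text{is accessible}.
\label{acc}
\end{equation}
Let $\mathcal C$ be the space of bounded functions $w(x,y)$ with $\langle w,H_\perp w\rangle<\infty$. It contains the modes $Y_m$ and is closed under products and complex conjugation.

\begin{lemma}
\label{mix}
An accessible list in $\mathcal C$ remains accessible when any product $w_iw_j^*w_k$ of its members is appended.
\end{lemma}

\begin{proof}
By polarization, $w_iw_j^*w_k$ is a finite linear combination of functions $|w|^2w$, with $w$ in the span of the list. It suffices to append one such function.

Let $\chi_0,\chi_1,\dots$ be the real orthonormal eigenfunctions of $H_z$. For $\varepsilon>0$, the state
\[
\varphi=w\chi_0+\varepsilon\sum_{j=1}^nw_j\chi_j
\]
is reachable and lies in $\Sigma$. Let it evolve for a time $\delta$ with the beam off. Duhamel's formula gives, in $L^2$,
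\[
\varphi(\delta)=e^{-c\delta H}\varphi-c\delta\,\Gamma|\varphi|^2\varphi+o(\delta),\qquad\Gamma=\kappa/\|\varphi\|^2 .
\]
The Gaussian $\chi_0^3$ is not in the span of $\chi_0,\dots,\chi_n$. Hence there is a real $\eta$, orthogonal to this span, with $\int\eta\chi_0^3\,dz=1$. Slicing with $\eta$ annihilates the linear term exactly. As $\delta\to0$,
\[
\varphi(\delta)[\chi_j/\varepsilon]\longrightarrow w_j,\qquad
\varphi(\delta)\left[-\frac{\eta}{c\delta\Gamma}\right]\longrightarrow\big(|\varphi|^2\varphi\big)[\eta]=|w|^2w+O(\varepsilon).
\]
Apply Eq.~(\ref{acc}) with $t=0$, then let $\delta\to0$, and then $\varepsilon\to0$.
\end{proof}

\begin{lemma}
\label{dense}
Let $(w_1,\dots,w_n)$ be an accessible list of continuous functions in $\mathcal C$ that obey Eq.~(\ref{sector}), with $w_1\ne0$ almost everywhere. Suppose that, outside a null set, the matrix $F=(w_iw_j^*)$ determines the point $(x,y)$ up to rotation by a multiple of $2\pi/d$. Then every state in $\Sigma\cap\mathcal S_d$ with $N$ atoms is attainable.
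\end{lemma}

\begin{proof}
By repeated use of Lemma~\ref{mix}, every finite list of functions $w_1\Pi(F)$ is accessible, where $\Pi$ is a polynomial in the entries of $F$. We show that these functions are dense among the planar functions obeying Eq.~(\ref{sector}).

Let such a function $f$ be orthogonal to all of them. The product $f^*w_1$ is integrable and, like $F$, invariant under rotation by $2\pi/d$. Hence $\int f^*w_1\Pi(F)=0$ over the wedge $0\le\theta<2\pi/d$. The matrix $F$ is bounded and Hermitian, so by the Weierstrass theorem the image of the measure $f^*w_1\,dx\,dy$ under $F$ vanishes. On a subset of the wedge of full measure, $F$ is continuous and injective. Thus $f^*w_1$ has zero integral over each compact part of this subset, and $f=0$.

It follows that every nonzero element of $\mathcal S_d$ is reachable. It remains to pass from $L^2$ to $\Sigma$. Let $u$ be the solution that starts from $\Phi$ with the beam off. Choose $\delta$ so small that $u$ stays $\Sigma$-close to $\Phi$ on $[0,\delta]$. Steer $\varphi$ sufficiently close to $\Phi$ in $L^2$, and switch the beam off. By the integral term in Eq.~(\ref{est}), $\varphi$ is $\Sigma$-close to $u$ at some moment in $[0,\delta]$. End the protocol at that moment and normalize to $N$ atoms.
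\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By (R), there is a weight $\eta_j$ with $\int\eta_jZ_{m_j}dz=1$ that annihilates all other profiles with $\lambda_\alpha\le\lambda_{m_j}$. The spectrum of $H_\perp$ is discrete and ${\rm Re}\,c>0$, so
\[
e^{c\lambda_{m_j}t}K_t\psi_0[\eta_j]\longrightarrow Y_{m_j}\qquad(t\to\infty).
\]
By Eq.~(\ref{acc}), the list $(Y_{m_1},Y_{m_2})$ is accessible.

Label the rings so that $|m_1|\ge|m_2|$; this does not change $\mathcal S_q$. Then $m_3=2m_1-m_2$ satisfies $|m_3|>|m_1|$. Lemma~\ref{mix} appends
\[
Y_{m_1}^2Y_{m_2}^*=R_{m_1}^2R_{m_2}e^{im_3\theta},
\]
which has a positive overlap with $Y_{m_3}$. Give the three functions orthonormal axial profiles $\chi_1,\chi_2,\chi_3$, and apply Eq.~(\ref{acc}) with $t\to\infty$ once more. This shows that
\begin{equation}
(Y_{m_1},Y_{m_2},Y_{m_3})\ \text{is accessible}.
\label{three}
\end{equation}

The Wronskian $J=\rho\,(R_{m_3}'R_{m_1}-R_{m_3}R_{m_1}')$ vanishes at $\rho=0$ and at infinity. The radial equations give
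\[
J'=\rho\left[\frac{m_3^2-m_1^2}{\rho^2}-2(\lambda_{m_3}-\lambda_{m_1})\right]R_{m_1}R_{m_3}.
\]
The bracket changes sign once, from positive to negative. Hence $J>0$, and $R_{m_3}/R_{m_1}$ is strictly increasing.

Off the axis, the matrix $F$ of the list (\ref{three}) therefore determines $\rho$, through $|Y_{m_3}|^2/|Y_{m_1}|^2$. It determines $\theta$ modulo $2\pi/q$, through the phase of $Y_{m_1}Y_{m_2}^*$. Lemma~\ref{dense} with $d=q$ completes the proof.
\end{proof}

Damping is essential here. For $\gamma=0$ a horizontal beam conserves the angular momentum $L_z$, and Theorem~\ref{th1} is false. For $\gamma>0$ angular momentum is exchanged with the thermal cloud, and the beam directs this exchange without exerting a torque.

\subsection{Influence of the symmetry breaking}

\begin{proof}[Proof of Theorem~\ref{th2}]
Choose finitely many heights $z_i$ such that each of the $q-d$ rotations that change $W$ changes at least one of the functions $W_i(x,y)=W(x,y,z_i)$. For each $i$ and for $j=1,2,3$, take a smooth real profile $X_{ij}$ of unit norm supported near $z_i$, with all supports disjoint. By Eq.~(\ref{three}), the horizontal beam reaches
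\[
\varphi=\sum_{i,j}Y_{m_j}X_{ij}.
\]

Now apply the pulse and let its duration tend to zero. The comparison used for Lemma~\ref{paint}(b), with $\phi=sW$, shows that we reach $e^{-csW}\varphi\in\Sigma$. Its slices with the weights $X_{ij}$ are $Y_{m_j}\int X_{ij}^2e^{-csW}dz$. Shrinking the supports to the points $z_i$ shows that the list
\[
w_{ij}=e^{-csW_i}\,Y_{m_j}
\]
is accessible with one pulse. Its members lie in $\mathcal C$ and obey Eq.~(\ref{sector}) with the given $d$.

The matrix $F$ of this list determines the ratios $w_{ij}/w_{i1}=Y_{m_j}/Y_{m_1}$. As before, these determine $\rho$, and $\theta$ modulo $2\pi/q$. Since $s\,{\rm Re}\,c>0$, the entries $|w_{i1}|^2$ then determine all the values $W_i(x,y)$.

If a rotation changes the analytic function $W_i$, it changes its value at almost every point. Outside a null set, $F$ thus determines the point up to the $d$ rotations that preserve $W$. Lemma~\ref{dense} applies, and it needs no further pulse.

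For the tilted sheet (\ref{tilt}), a rotation about the $z$-axis that preserves $W$ must preserve the coordinate $y$. Only the identity does so, and $d=1$.
\end{proof}

\begin{proof}[Proof of the Corollary]
If Eq.~(\ref{rule}) fails, the solution stays orthogonal to $\Phi_m$ at all times. If it holds, Theorems~\ref{th1} and \ref{th2} give a protocol that ends inside an open neighborhood attracted to $\Phi_m$, up to a phase. The solution remains in this neighborhood during a short interval after $T$.

Use this solution as $u$ in Lemma~\ref{stab}. A small error in the input or in the potential makes $\Delta$ small. The perturbed solution is then $\Sigma$-close to $u$ at some moment of that interval, and it also relaxes to $\Phi_m$.
\end{proof}

\section{Conclusion}
\label{sec4}

We have determined which states a sheet beam can produce from two merging rings in the dissipative mean-field model. For inputs obeying (R), the discrete rotational symmetry identified in Ref.~\cite{OYMY} is the only restriction. Counter-propagating currents $(+1,-1)$ can be brought arbitrarily close to a current of any odd vorticity by a horizontal beam, and they relax to that current if it is stable. Either ring can impose its vorticity at any imbalance. One tilted pulse, of arbitrarily small angle and area, makes all vorticities attainable. This includes the outcome that the tilted ramp of Ref.~\cite{OYMY} did not produce above $P_{\rm cr}$.

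The protocols constructed here use intense pulses and amplify very small parts of the wave function. We have not bounded their power or duration, or estimated their tolerance to thermal noise. Nor do we compute $P_{\rm cr}$ for the linear ramp, or decide which high-vorticity currents are stable in a given trap. The theorems do show that no further selection rule exists within the model. Any other outcome missed by a given class of protocols reflects the limits of that class. Finding efficient protocols for a transition such as $(+1,-1)\to+3$ is a natural next problem.

\end{document}
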